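# Instantons on the Calabi manifold $T^*\mathbb{CP}^2$: the complete invariant $\mathrm{SO}(3)$ classification and a sharp rigidity theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify all $\mathrm{SU}(3)$-invariant $\mathrm{Spin}(7)$-instantons and primitive Hermitian Yang–Mills connections with gauge group $\mathrm{SO}(3)$ on the Calabi manifold $T^*\mathbb{CP}^2$. The classification covers every homogeneous bundle and every parallel $\mathrm{Spin}(7)$-structure or complex structure, with no condition at infinity. We also prove a rigidity theorem without symmetry. On any asymptotically conical hyperkähler 8-manifold, a $\mathrm{Spin}(7)$-instanton that differs from an $\mathrm{Sp}(2)$-instanton by $o(r^{-2})$ is gauge equivalent to it. The classification shows that this fails for $O(r^{-2})$.

## 1. Introduction

On a hyperkähler 8-manifold, identify a unit vector $L\in\mathbb R^3$ with the complex structure $L_1I+L_2J+L_3K$, and put $e=(1,0,0)$. Each unit vector $n$ gives a parallel $\mathrm{Spin}(7)$-structure
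$$\Psi_n=\tfrac12(\omega_I^2+\omega_J^2+\omega_K^2)-\omega_n^2 .$$
The forms $\Phi_I,\Phi_J,\Phi_K$ of [AMW] are $\Psi_K,\Psi_I,\Psi_J$. A connection is a *$\Psi_n$-instanton* if $*F=-\Psi_n\wedge F$. It is primitive Hermitian Yang–Mills for $L$ (*$L$-HYM*) if and only if it is a $\Psi_n$-instanton for all $n\perp L$. It is an *$\mathrm{Sp}(2)$-instanton* if and only if it is a $\Psi_n$-instanton for all $n$ [AMW, §2.2].

### Previous results

Alonso, Madnick and Windes [AMW] show that the homogeneous $\mathrm{SO}(3)$-bundles over the Calabi manifold are $\tilde E_k$ ($k\ge0$) and $\tilde E_\wedge$. For the three coordinate structures they classify the invariant

- $\mathrm{Spin}(7)$-instantons on circle bundles (see also Fowdar [F]) and on $\tilde E_k$ for $k\ne0,3$;
- HYM connections on $\tilde E_0$;
- $\mathrm{Sp}(2)$-instantons on $\tilde E_3$ and $\tilde E_\wedge$. There is one on each, called $A_{\rm red}$ and $A_\wedge$.

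They leave open the $\mathrm{Spin}(7)$ equation on $\tilde E_0,\tilde E_3,\tilde E_\wedge$ and the HYM equation on $\tilde E_3,\tilde E_\wedge$. Every global HYM connection they find is an $\mathrm{Sp}(2)$-instanton.

Chi and Solé-Farré [CS] study bounded invariant instantons for $\mathrm{Spin}(7)$-structures with Aloff–Wallach principal orbits. Their structures have an additional circle symmetry, which among the $\Psi_n$ only $\Psi_e$ has. For generic asymptotically conical (AC) metrics they find one instanton on the analogue of $\tilde E_\wedge$ and a one-parameter family on the analogue of $\tilde E_3$. They report the same qualitative behaviour in the exceptional cases, which include $T^*\mathbb{CP}^2$.

Without symmetry, theorems of Lewis [L] and Verbitsky [V] compare the three equations on compact manifolds. Their AC versions are due to Papoulias [P] and Madnick–Windes [MW]. The latter says that if the metric has rate at most $-10/3$, and an $\mathrm{Sp}(2)$-instanton and an HYM connection converge fast enough to the same limit, then the HYM connection is an $\mathrm{Sp}(2)$-instanton. The Calabi metric has rate $-2$ and is not covered. Whether the restriction on the rate can be improved is left open in [AMW, §1.1].

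### New results

In §2 we attach to an invariant connection on $\tilde E_3$ or $\tilde E_\wedge$ a gauge-invariant function $M(r)\in\mathbb R^3$, quadratic in its non-abelian part. Let $M_\infty$ be its limit as $r\to\infty$ in the closed ball $\overline{\mathbb R^3}=\mathbb R^3\cup S^2_\infty$. Existence of the limit is part of the statements. Connections are smooth and are counted up to gauge.

**Theorem A.** The map $A\mapsto M_\infty$ is a bijection onto $\overline{\mathbb R^3}$ from the set of invariant connections on $\tilde E_3$ and $\tilde E_\wedge$ that are HYM for some $L$.

1. The connection lives on $\tilde E_3$ if $M_\infty\in[-\infty,0]e$, and on $\tilde E_\wedge$ otherwise.
2. The points $0$ and $4e$ correspond to $A_{\rm red}$ and $A_\wedge$.
3. Every other connection is irreducible, and is $L$-HYM exactly when $M_\infty\in4e+[-\infty,\infty]L$. In particular it is not an $\mathrm{Sp}(2)$-instanton.

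Given $n$, choose its sign and a unit vector $l\perp n$ so that
$$4e=\alpha n+\beta l,\qquad \alpha,\beta\ge0 .$$

**Theorem B.** The invariant $\Psi_n$-instantons with gauge group $\mathrm{SO}(3)$ are exactly the following.

1. *Reducible.* Each $\tilde E_k$ carries the explicit one-parameter family (9). For $k\ne3$, including $k=0$, there are no other solutions.
2. *Irreducible, with $|F|=O(r^{-2})$.*
   - On $\tilde E_\wedge$ these are the connections of Theorem A that are $L$-HYM for some $L\perp n$.
   - On $\tilde E_3$ they correspond bijectively, through $M_\infty$, to the points of
   $$\Big\{\tfrac{\alpha z}{\beta+z}\,n-z\,l:\ 0<z\le\infty\Big\}\ \text{ if }\beta>0,\qquad \{ye:\ 0<y<4\}\ \text{ if }\beta=0 .$$
   They are $I$-HYM if $\alpha=0$. If $\alpha>0$ they are not HYM for any $L$.
3. *Irreducible, with $|F|$ bounded but not tending to $0$.*
   - On $\tilde E_\wedge$ there is a one-parameter family if $\alpha>0$, and there are none if $\alpha=0$.
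   - On $\tilde E_3$ there is a two-parameter family if $\beta=0$, and there are none if $\beta>0$.

**Theorem C.** Let $X$ be an AC hyperkähler 8-manifold of any negative rate, with radius function $r$. On a principal bundle with compact structure group, let $A_0$ be an $\mathrm{Sp}(2)$-instanton and let $A$ be a $\Psi_n$-instanton, for example an HYM connection. If $|A-A_0|=o(r^{-2})$, then $A$ is gauge equivalent to $A_0$.

This is sharp. On $T^*\mathbb{CP}^2$, for every $L$, there are $L$-HYM connections with $|A-A_\wedge|=O(r^{-2})$ that are not $\mathrm{Sp}(2)$-instantons.

Theorems A and B settle all the cases of the classification left open in [AMW], for all $L$ and $n$. The reducible solutions are essentially those of [AMW, F]. In view of [CS], we do not claim as new the family on $\tilde E_3$ in B(2) when $\beta=0$. For $\Psi_e$, Theorem B gives a whole disc of decaying instantons on $\tilde E_\wedge$; uniqueness holds if one also requires $M\parallel e$.

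In dimension 8, Theorem C removes the rate restriction of [MW], weakens HYM to $\mathrm{Spin}(7)$, and strengthens the conclusion to gauge equivalence. It assumes nothing about derivatives of $A-A_0$ or about $A_0$ at infinity.

Our ODE analysis uses comparison arguments in the spirit of Stein [S].

## 2. Reduction to an ODE

### 2.1 An adapted coframe

We use the left-invariant forms $\zeta,\kappa$ (real) and $\sigma,\mu,\nu$ (complex) on $\mathrm{SU}(3)$ from [AMW, §3]. Write $\sigma_{12}=\frac i2\sigma\wedge\bar\sigma$, and similarly for $\mu,\nu$. Then
$$d\sigma=-i(3\zeta+\kappa)\wedge\sigma+\nu\wedge\bar\mu,\quad d\mu=i(3\zeta-\kappa)\wedge\mu+\bar\sigma\wedge\nu,\quad d\nu=-2i\kappa\wedge\nu-\sigma\wedge\mu,$$
$$d\zeta=-\sigma_{12}+\mu_{12},\qquad d\kappa=-\sigma_{12}-\mu_{12}-2\nu_{12}.$$
The radial coordinate is $r\geq1$, and the zero section is $r=1$. Put
$$x=r^2,\qquad\Lambda=x^2-1,\qquad E=\exp(2\tau)=\frac{x-1}{x+1}.$$
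Thus $\tau\in(-\infty,0)$. A prime denotes $d/d\tau=\Lambda\,d/dx$, so $\Lambda'=2x\Lambda$. Define
$$\eta_0=\frac{d\tau}2,\quad \eta_1=\frac\kappa x,\quad \eta_2+i\eta_3=-\frac{i\nu}{\sqrt\Lambda},\quad \theta_1=\sqrt{\tfrac2{x+1}}\,\sigma,\quad\theta_2=-\sqrt{\tfrac2{x-1}}\,\bar\mu .$$
For $\psi\in\mathbb C^2$ write $\theta(\psi)=\psi_1\theta_1+\psi_2\theta_2$. Let $s_0$ be the identity matrix and
$$s_1=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad s_2=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad s_3=\begin{pmatrix}0&-i\\i&0\end{pmatrix}.$$
Set $H_j=\frac i2\sum_{a,b}(s_j)_{ab}\,\theta_a\wedge\bar\theta_b$ for $0\le j\le3$. For cyclic $(j,k,m)$ set
$$V_j=-\eta_0\wedge\eta_j+\eta_k\wedge\eta_m,\qquad V_j^-=\eta_0\wedge\eta_j+\eta_k\wedge\eta_m .$$
The Calabi structure of [AMW, §3.3] becomes
$$g=x\Lambda\sum_{j=0}^3\eta_j^2+\frac\Lambda4(|\theta_1|^2+|\theta_2|^2),\qquad \omega_j=\omega_j^V+\omega_j^H,\quad \omega_j^V=x\Lambda V_j,\quad\omega_j^H=\frac\Lambda4H_j .$$
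Composition with the $j$-th complex structure acts on 1-forms by
$$\eta_0\mapsto\eta_j,\quad\eta_j\mapsto-\eta_0,\quad\eta_k\mapsto-\eta_m,\quad\eta_m\mapsto\eta_k,\quad\theta(\psi)\mapsto i\theta(s_j\psi).\tag{1}$$
The forms $V_j^-$, $H_0$ and $B(\psi)=\eta_0\wedge\theta(\psi)+i\sum_{j=1}^3\eta_j\wedge\theta(s_j\psi)$ are invariant under $I,J,K$. Hence they lie in $\mathfrak{sp}(2)\otimes\mathbb C$. Substitution in the structure equations gives
$$\begin{aligned}
d\zeta&=-\tfrac12H_1-\tfrac x2H_0,\\
d\eta_1&=-\tfrac12H_1-\tfrac{2\Lambda}xV_1^--\tfrac1{2x}H_0,\\
d\eta_j&=-\tfrac12H_j-2xV_j^-\qquad(j=2,3),\\
d\theta_1+i(3\zeta+\eta_1)\wedge\theta_1&=-(x-1)B(1,0),\\
d\theta_2+i(3\zeta+\eta_1)\wedge\theta_2&=-(x+1)B(0,1).
\end{aligned}\tag{2}$$

Let $R=1-2nn^T$ be the reflection in $n^\perp$.

**Lemma 1.** Let $p,q\in\mathbb R^3$ and $\chi_0,\dots,\chi_3\in\mathbb C^2$. The form $p\cdot\omega^V+q\cdot\omega^H$ satisfies the $\Psi_n$-instanton equation if and only if $p=-Rq$. The form $\gamma=\eta_0\wedge\theta(\chi_0)+i\sum_{j=1}^3\eta_j\wedge\theta(\chi_j)$ satisfies it if and only if $\chi_0=\sum R_{jk}s_j\chi_k$.

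*Proof.* We have $\Psi_n=\mathrm{vol}_V+\mathrm{vol}_H+\sum R_{jk}\,\omega_j^V\wedge\omega_k^H$. So $*(\Psi_n\wedge\omega_j^V)=\omega_j^V+2\sum_kR_{jk}\omega_k^H$, and the same holds with $V,H$ exchanged. This proves the first claim.

Since $\gamma\perp\omega_L$, we have $*(\frac12\omega_L^2\wedge\gamma)=-\gamma(L\cdot,L\cdot)$ for every $L$. By (1), the $\eta_0$-component of $4\pi_7\gamma=\gamma+*(\Psi_n\wedge\gamma)$ is $\theta(\chi_0-\sum R_{jk}s_j\chi_k)$. Nonzero real forms in $\Lambda^2_7$ are nondegenerate, so this component vanishes only if $\pi_7\gamma=0$. ∎

### 2.2 The equations

Parallel transport along the rays in the fibres of $T^*\mathbb{CP}^2$ puts an invariant connection in temporal gauge. Let $T_1,T_2,T_3$ be the standard basis of $\mathfrak{so}(3)$. By [AMW, §6.2], away from the zero section such a connection on $\tilde E_3$ or $\tilde E_\wedge$ is
$$A=(3\zeta+\eta_1+Q\cdot\eta)\,T_1+\operatorname{Re}\theta(\psi)\,T_2+\operatorname{Im}\theta(\psi)\,T_3,$$
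with $Q(\tau)\in\mathbb R^3$ and $\psi(\tau)\in\mathbb C^2$. Define
$$M=(\psi^*s_j\psi)_{j=1}^3,\qquad\rho=|M|=|\psi|^2,\qquad P=RQ .$$
By (2) and $\psi\psi^*=\frac12(\rho+M\cdot s)$, the curvature components modulo $\mathfrak{sp}(2)$ are
$$F^1\equiv-Q'\cdot V+\tfrac12(M-Q-4e)\cdot H,\qquad F^2+iF^3\equiv2\eta_0\wedge\theta(\psi')+i(Q\cdot\eta)\wedge\theta(\psi).$$
By Lemma 1, $A$ is a $\Psi_n$-instanton if and only if
$$\boxed{\ \psi'=\tfrac12(P\cdot s)\psi,\qquad P'=2x\,(M-4e-RP).\ }\tag{3}$$
The first equation shows that $\psi$ vanishes identically or nowhere, and that
$$M'=\rho P.\tag{4}$$
The constant solutions $(Q,\psi)=(-4e,0)$ and $(0,(2,0))$ are $A_{\rm red}$ and $A_\wedge$.

Call a solution *global* if it exists for all $\tau<0$. A solution can be continued as long as $M$ stays bounded. For $x\geq2$ we have $|\eta_j|\asymp x^{-3/2}$ and $|\theta_a|\asymp x^{-1}$. So (2) and (3) give
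$$x^{-2}|M-Q-4e|\lesssim|F|\lesssim x^{-2}(x+|Q|+\rho)+x^{-5/2}(x+|Q|)\rho^{1/2}.\tag{5}$$

On $\tilde E_k$ with $k\neq3$, the invariant connections in temporal gauge are $A=k\zeta T_1+\sum\eta_jq_j$. Here $q_j\in\mathbb RT_1$ if $k\ne0$, and $q_j\in\mathfrak{so}(3)$ if $k=0$. The same computation gives
$$q'=\tfrac12\big([q_2,q_3],[q_3,q_1],[q_1,q_2]\big)-2xR(q+ke\otimes T_1).\tag{6}$$

### 2.3 The zero section and gauge equivalence

**Lemma 2.** A solution is smooth across the zero section if and only if, as $\tau\to-\infty$,

- $(Q,\psi)=(-4e,0)+O(E)$ on $\tilde E_3$;
- $(Q,\psi)=(0,(2,0))+O(E)$ on $\tilde E_\wedge$;
- $q=-ke\otimes T_1+O(E)$ on $\tilde E_k$, $k\ne3$.

*Proof.* Let $A^c$ be the pull-back of the canonical homogeneous connection over $\mathbb{CP}^2$. It equals $k(\zeta-\kappa)T_1$ on $\tilde E_k$, and $(3\zeta+\kappa)T_1+2\operatorname{Re}\sigma\,T_2+2\operatorname{Im}\sigma\,T_3$ on $\tilde E_\wedge$. Let $t$ be the distance to the zero section. Near $t=0$ we have $E\asymp t^2$ and $|\eta_j|,|\theta_a|\asymp t^{-1}$. So the stated conditions say that $|A-A^c|=O(t)$.

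The element $\mathrm{diag}(-1,-1,1)$ acts as $-1$ on the tangent space of $T^*\mathbb{CP}^2$ at the base point of the zero section. It acts trivially on the adjoint fibre there. Hence a smooth invariant form $A-A^c$ vanishes on the zero section. This proves necessity.

Conversely, assume the conditions. The ODE shows that the $\tau$-derivatives of the coefficients are also $O(E)$. The unit invariant forms have covariant derivatives $O(1/t)$, so $A-A^c$ is Lipschitz. By Uhlenbeck's theorem [U], a $W^{1,p}$ connection with $p>8$ can locally be put in Coulomb gauge by a $W^{2,p}$ gauge transformation $u$. The instanton equation is then elliptic, so $u\cdot A$ is smooth.

On the zero section $u$ intertwines two smooth connections, so it is smooth there. Since $A$ is in temporal gauge, $u$ is obtained from this restriction by $(u\cdot A)$-parallel transport along rays. So $u$ is smooth, and hence so is $A$. ∎

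The gauge transformations between two invariant connections form a compact manifold of dimension at most 3, on which $\mathrm{SU}(3)$ acts. Proper closed subgroups of $\mathrm{SU}(3)$ have codimension at least 4, so the action is trivial. In temporal gauge, every gauge equivalence is therefore a constant commuting with the image of the isotropy group $\mathrm U(2)$.

These constants form $\mathrm{SO}(3)$ on $\tilde E_0$, $\mathrm{SO}(2)$ on the other $\tilde E_k$, and the trivial group on $\tilde E_\wedge$. On $\tilde E_3$ they multiply $\psi$ by a phase. In particular, a solution of (3) is irreducible exactly when $\psi\ne0$.

## 3. ODE lemmas

**Lemma 3.** Consider $y'=\mathsf By+E\,G(\tau,y)$, where $\mathsf B$ is diagonalizable with real eigenvalues $\le0$. Assume that $G$ and $\partial_yG$ stay bounded as $\tau\to-\infty$, for $y$ in bounded sets. Then the solutions bounded at $-\infty$ correspond bijectively to their limits $y_0\in\ker\mathsf B$, and they depend continuously on $y_0$.

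*Proof.* For $\tau_0\ll0$, apply the contraction principle on $(-\infty,\tau_0]$ to
$$y(\tau)=y_0+\int_{-\infty}^\tau\exp((\tau-u)\mathsf B)\,E(u)\,G(u,y(u))\,du .$$
Any bounded solution minus this integral solves $y'=\mathsf By$ and is bounded at $-\infty$. So the difference is a constant in $\ker\mathsf B$. ∎

The components of (3)–(4) perpendicular to $n$ lead to the system
$$h'=\rho Z,\qquad Z'=2x(h-Z),\qquad h,Z,\rho>0,\tag{7}$$
with $h,Z$ bounded at $-\infty$. Then $\Lambda Z=\int_1^x2xh\,dx$, so $Z$ is an average of the past values of $h$. Hence $Z<h$, both functions increase, and $Z\to h_\infty:=\lim h$ if the solution is global and bounded.

**Lemma 4.**

(a) Suppose that on $[x_0,\infty)$ we have $h,Z,\rho>0$, $h'=\rho Z$, $(\Lambda Z)'\ge2x\Lambda h$ and $\rho\ge h-4$. Then $h(x_0)\le300x_0$.

(b) If (7) holds with $|\rho-h|\le4$, then $\frac1{h+4}-\frac1{x-1}$ is nondecreasing. So $h$ is bounded if $h+4<x-1$ at one point.

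(c) If in (b) the solution is global and unbounded, then $h/x\to3/2$ and $Z/x\to1$.

*Proof.* (a) Suppose not. Put $K_j=300\cdot2^j$ and $x_{j+1}=x_j+5x_0K_j^{-1/2}$. All $x_j$ are less than $2x_0$. If $h(x_j)\ge K_jx_0$, then on $[x_j,2x_0]$ we have $\Lambda\le4x_0^2$ and $\rho\ge h/2$. Hence
$$Z\ge\tfrac12K_j(x-x_j),\qquad(\log h)_x\ge\frac{K_j(x-x_j)}{16x_0^2}.$$
Since $25/32>\log2$, we get $h(x_{j+1})\ge K_{j+1}x_0$. By induction $h$ is unbounded on $[x_0,2x_0]$, a contradiction.

(b) This follows from $(x-1)^2h_x\le\Lambda h_x\le(h+4)^2$.

(c) By (a) and (b), $x-5\le h\le300x$. Put $\hat h=h/x$ and $\hat Z=Z/x$, and let $\partial=x\,d/dx$. Then
$$\partial\hat h=\hat h(\hat Z-1)+O(1/x),\qquad\partial\hat Z=2\hat h-3\hat Z+O(1/x).$$
The function $\frac12(\hat Z-1)^2-2\hat h+3\log\hat h$ is bounded for large $x$, and its $\partial$-derivative is $-3(\hat Z-1)^2+O(1/x)$. So $\hat Z-1\in L^2(dx/x)$. Since $\partial\hat Z$ is bounded, $\hat Z\to1$. Now $2\hat h-3\hat Z$ is uniformly continuous in $\log x$ and has a convergent integral against $dx/x$. So it tends to $0$. ∎

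**Lemma 5.** Consider a continuous family of maximal solutions of (3), indexed by $p\ge0$, with the solution at $p=0$ constant. Suppose that for $p>0$ they have components $h,Z$ satisfying (7) with $|\rho-h|\le4$, and that $h$ increases with $p$. Suppose also that the set of $p$ giving global solutions is bounded, and that at most one global solution has $h$ unbounded.

Then the global solutions are those with $p\in[0,p_*]$, for some $p_*>0$. The function $h$ is unbounded exactly for $p=p_*$. The limit $h_\infty$ is continuous on $[0,p_*)$ and tends to $\infty$ as $p\uparrow p_*$.

*Proof.* The set of global parameters is an interval by monotonicity. It is closed by Lemma 4(a) and continuous dependence. By Lemma 4(b), the parameters of bounded global solutions form a relatively open set containing $0$, and the bounds are locally uniform. So $p_*>0$, and $p_*$ gives the unique unbounded solution.

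For $p<p_*$, the derivative $h'$ is locally uniformly bounded on $-1\le\tau<0$, so $h_\infty$ is continuous. Finally, $h_\infty\ge h(x)$ for every $x$. Continuous dependence at $p_*$ then gives $h_\infty\to\infty$. ∎

**Lemma 6.** For an irreducible global solution of (3), put $w=\pm(M-4e)\cdot n$ and $W=\pm P\cdot n$, with the same sign. Suppose $w,W>0$ at some time. Then from that time on $w\le4$, we have $\int^\infty\rho\,dx<\infty$, and $W/\Lambda$ has a finite positive limit.

*Proof.* We have $w'=\rho W$ and $W'=2x(w+W)$. So $w,W$ stay positive, and $(W/\Lambda)_x=2xw/\Lambda^2>0$. Thus $w_x\ge c\rho\ge c(w-4)$ for some $c>0$. If $w$ ever exceeded 4, it would grow exponentially in $x$. This contradicts Lemma 4(a) applied to $(w,W)$. The other claims follow by integration. ∎

### The bundles $\tilde E_k$, $k\neq3$, and the reducible solutions

By Lemma 2, $y=(q+ke\otimes T_1)/E$ is bounded at $-\infty$. By (6) it satisfies Lemma 3 with
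$$\mathsf B=-2R-2.\tag{8}$$
So a smooth solution is determined by its limit $n\otimes T$, where $T\in\mathfrak{so}(3)$ if $k=0$ and $T\in\mathbb RT_1$ otherwise. This limit is realized by the abelian solution $q+ke\otimes T_1=\frac14\Lambda\,n\otimes T$. Up to gauge, therefore,
$$A=\big(k\zeta-k\eta_1+c\,\Lambda\;n\cdot\eta\big)T_1,\qquad c\in\mathbb R\quad(c\ge0\text{ if }k=0).\tag{9}$$
The same formula gives the solutions with $\psi=0$ on $\tilde E_3$. This proves Theorem B(1). Comparing (9) for different $n$ shows that it is HYM only when $c=0$.

## 4. The bundle $\tilde E_\wedge$

Put $N=M-4e$. Then
$$N'=\rho P,\qquad P'=2x(N-RP),\qquad\rho=|N+4e|,\qquad (N,P)=O(E).$$
Conversely, a solution of this system determines a unique $\psi$ solving (3) with $\psi\to(2,0)$. Gronwall's inequality applied to (4) gives $M(\psi)=N+4e$. So we may work with $(N,P)$.

Split $N,P$ into components perpendicular and parallel to $n$. Each pair solves a linear system, whose matrix is, up to $O(E)$,
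$$\begin{pmatrix}0&4\\2&-2\end{pmatrix}\ \text{ for }(N_\perp,P_\perp),\qquad\begin{pmatrix}0&4\\2&2\end{pmatrix}\ \text{ for }(N_n,P_n).$$
The eigenvalues are $2,-4$ and $4,-2$ respectively. Variation of constants improves $(N_n,P_n)=O(E)$ first to $O(|\tau|E^2)$ and then to $O(E^2)$.

So Lemma 3 applies to $(N_\perp/E,P_\perp/E,N_n/E^2,P_n/E^2)$. The local solutions are parametrized by $\gamma\in\mathbb R$ and $vL\in n^\perp$, with $v\ge0$ and $|L|=1$, through
$$(N_\perp,P_\perp)/E\to(vL,\tfrac12vL),\qquad(N_n,P_n)/E^2\to(\gamma,\gamma).$$
By uniqueness, $N_\perp=hL$ and $P_\perp=ZL$. These vanish if $v=0$, and $h,Z$ satisfy (7) if $v>0$. Likewise $N_n,P_n$ vanish if $\gamma=0$, and otherwise have the sign of $\gamma$ for all time.

### 4.1 The case $\gamma=0$

Here $\rho=|4e+hL|$. The solution is the same for every $n\perp L$, so it is $L$-HYM. Put
$$\mathsf g=\int_0^h\frac{du}{|4e+uL|},\qquad\text{so that}\qquad \mathsf g'=Z.$$
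Let $v_2>v_1$. Near $-\infty$ we have $h_2>h_1$. As long as this holds, $Z_2>Z_1$, so $\mathsf g_2-\mathsf g_1$ increases strictly. Hence both statements hold on the whole common interval of existence.

It follows that $h_\infty$ is strictly increasing in $v$ among bounded global solutions. There is at most one unbounded global solution, because for two of them Lemma 4(c) would give $\mathsf g_2-\mathsf g_1\to0$.

From $\rho\ge4-h$ and $x\geq1$ we get $(\log(h+Z))'\ge2-Z$. Integrating gives
$$\tfrac32vE\le2h\exp\Big(\int_{-\infty}^\tau Z\Big)=2h\exp(\mathsf g).\tag{10}$$

Suppose $L\ne-e$. Then (10) at $x=2$ and Lemma 4(a) bound $v$ for global solutions. By Lemma 5, the global solutions correspond bijectively to $h_\infty\in[0,\infty]$.

Suppose $L=-e$. Then $\rho=4-h>0$, so every solution is global. The limit of $\mathsf g$ at $\tau=0$ is finite, so $h_\infty<4$. As in Lemma 5, $h_\infty$ is continuous in $v$. By (10) it tends to $4$ as $v\to\infty$. So the solutions correspond bijectively to $h_\infty\in[0,4)$.

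In both cases $M_\infty=4e+h_\infty L$, and $\rho,|Q|=O(x)$. By (5), $|F|=O(r^{-2})$.

### 4.2 The case $\gamma\ne0$

Suppose the solution is global. Lemma 6 gives $\liminf\rho=0$. Since $h$ and $N_n$ are monotone, $N\to-4e=-\alpha n-\beta l$. This forces $\alpha>0$ and $\gamma<0$. By Lemma 6 and (5), the curvature is bounded and does not tend to $0$. Put $w=-N_n$ and $W=-P_n$.

If $\beta=0$, we must also have $v=0$. Conversely, if $v=0$ and $\gamma<0$, then $\rho=4-w\in(0,4)$, so the solution is global. This gives a one-parameter family.

Now let $\alpha,\beta>0$. We must have $v>0$ and $L=-l$, so
$$\rho^2=(\alpha-w)^2+(\beta-h)^2 .$$
A solution is global if and only if $(w,h)$ stays in the rectangle $(0,\alpha)\times(0,\beta)$. In that case it tends to the corner $(\alpha,\beta)$.

Put $c=-\gamma/(2v)>0$. By (7), the pair $(c\Lambda(h-Z),c\Lambda Z)$ solves the same linear system as $(w,W)$, and it has the same leading term. By Lemma 3 the two pairs agree. Therefore
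$$dw/dh=c\Lambda.\tag{11}$$
We show that for each $c>0$ exactly one $v$ gives a global solution.

*Existence.* A solution cannot hit the corner, since $\rho>0$. So the set of $v$ for which it leaves through the side $w=\alpha$, and the set for which it leaves through $h=\beta$, are open and disjoint. It suffices to show that both are nonempty.

For small $v$, the solution is small up to $\tau=-1$. In the rectangle, $(\log h)'\le\rho\le4$. So $h<\beta/2$ as long as the solution is in the rectangle, and it must leave through $w=\alpha$.

For large $v$, fix $\tau_0$ with $c\beta\Lambda(\tau_0)\le\alpha/2$. While $\tau\le\tau_0$ and $h\le\beta$, (11) gives $w\le\alpha h/(2\beta)$. Hence $\rho\ge\alpha/2$ and $\rho\ge4-Kh$, where $K=1+\alpha/(2\beta)$. As in (10),
$$\tfrac32vE\le2h\exp\Big(K\int_{-\infty}^\tau Z\Big)\le2\beta\exp(2K\beta/\alpha).$$
For large $v$ this fails at $\tau_0$. So the solution leaves through $h=\beta$ before $\tau_0$.

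*Uniqueness.* Suppose $v_2>v_1$ are both global. Initially $h_2>h_1$. Suppose there is a first time at which $h_2=h_1$. At that time $Z_2>Z_1$. Solution 2 has reached every lower level of $h$ earlier, so (11) gives $w_2<w_1$, and hence $\rho_2>\rho_1$. Then $h_2'>h_1'$, which is impossible.

So solution 2 reaches every level $h\in(0,\beta)$ earlier than solution 1. This contradicts the equality $\int_0^\beta c\Lambda\,dh=\alpha$, which holds for both.

This proves Theorem B on $\tilde E_\wedge$, once we know that §4.1 contains all the HYM connections. That is shown in §6.

## 5. The bundle $\tilde E_3$

### 5.1 Local solutions and a first integral

Put $P_0=-4Re=\alpha n-\beta l$. The matrix $\frac12P_0\cdot s$ has eigenvalues $\pm2$. So Lemma 3 applies to $(\psi/E,(P-P_0)/E)$, with eigenvalues $0$ and $-4$. Up to the phase of $\psi$, the local solutions are parametrized by $(\lambda,C)\in[0,\infty)\times\mathbb R$, where
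$$M=\tfrac14\lambda E^2P_0+o(E^2),\qquad P=P_0+CEn+o(E).$$
They are irreducible exactly when $\lambda>0$, which we assume unless stated otherwise.

Let $m$ be perpendicular to $n$ and $e$. Then $P\cdot m$ is an average of past values of $M\cdot m$. Also $(M\cdot m)'=\rho P\cdot m$, and $\rho$ is integrable at $-\infty$. So both components vanish. We can therefore write
$$M=yn-zl,\qquad P=Yn-Zl,\qquad w=\alpha-y,\qquad h=\beta+z .$$
The equations become
$$y'=\rho Y,\quad z'=\rho Z,\quad Y'=2x(Y-w),\quad Z'=2x(h-Z),\quad\rho=\sqrt{y^2+z^2}.\tag{12}$$
If $\beta=0$, then $z=Z=0$ and $y=\rho>0$. If $\beta>0$, then (7) holds, $z$ is positive and increasing, and $\beta<Z<h$.

Differentiating and using (12) shows that $Zw+Y(h-Z)$ is constant. Evaluating at $-\infty$,
$$Zw+Y(h-Z)=\alpha\beta,\qquad\text{equivalently}\qquad wh-\alpha\beta=(w-Y)(h-Z).\tag{13}$$

In the region $y,z,Y,Z\ge0$, the system (12) is *cooperative*: each right-hand side is nondecreasing in the other three variables. By Kamke's comparison theorem, a componentwise inequality between two solutions there persists forward in time. We also use, for any two solutions,
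$$\Big(\frac{Y_1-Y_2}\Lambda\Big)'=\frac{2x\,(y_1-y_2)}\Lambda.\tag{14}$$

### 5.2 Trapped solutions

Suppose first that $\alpha=0$. If $C\ne0$, then $y$ and $Y$ have the sign of $C$. Since $\rho\ge z$ and $z$ increases, Lemma 6 shows that the solution is not global. If $C=0$, then $y=Y=0$ by uniqueness. We call these solutions *trapped* and put $C(\lambda)=0$.

Now let $\alpha>0$. Put $D=Y-w$, so that
$$Y'=2xD,\qquad(D/\Lambda)'=\rho Y/\Lambda.$$
Initially $w,Y>0$. They never vanish together, because they solve a homogeneous linear system. So each solution is of exactly one of three types:

- *type $+$*: $Y>0$ throughout, and $D>0$ from some time on;
- *type $-$*: $Y<0<w$ from some time on;
- *trapped*: $0<Y<w$ on the whole interval of existence.

The regions $\{Y>0,D>0\}$ and $\{Y<0<w\}$ are forward invariant. So types $+$ and $-$ are open conditions on $(\lambda,C)$. This includes $\lambda=0$, where the type is the sign of $C\ne0$.

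A solution of type $+$ is not global. Otherwise $Y\ge c\Lambda$ for large $x$, so $y_x\ge cy$ and $y\to\infty$, contradicting Lemma 6.

If $\beta>0$, a solution of type $-$ is not global, by Lemma 6 and $\rho\ge z$. If $\beta=0$ it is global, because $y=\rho$ eventually decreases. By Lemma 6 and (5), its curvature is bounded and does not tend to $0$.

**Lemma 7.** Let $\alpha>0$. Two trapped solutions cannot satisfy $y_1\ge y_2$ and $Y_1>Y_2$ from some time until the end of their common interval of existence.

*Proof.* By (14), we would have $Y_1-Y_2\ge c\Lambda$ with $c>0$. If both solutions are global, this contradicts $Y_1<\alpha$.

Otherwise one of them blows up at the end of the common interval. For that solution $Z\to\infty$, since $h'\le(h+4)Z$. By (13), $Zw\le\alpha\beta$, so its $w$ tends to $0$. Since $Y_1<w_1\le w_2$, we get $Y_1\to0$, again a contradiction. ∎

**Lemma 8.** Let $\alpha>0$. For each $\lambda>0$ exactly one value $C=C(\lambda)$ is trapped. Larger values have type $+$ and smaller values have type $-$. With $C(0)=0$, the function $C(\lambda)$ is continuous on $[0,\infty)$.

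*Proof.* Since $D/\Lambda\to C/4$ at $-\infty$, every $C>0$ has type $+$.

Let $C<-4\lambda$, and fix $\tau_0<0$ with $\lambda E(\tau_0)^2\le1$. While $0<Y<w$ we have $(\log\rho)'\le|P|\le4+\rho$. For $\tau\le\tau_0$ this gives $\rho\le2\lambda E^2$. Using $\Lambda\ge4E$, we obtain
$$D/\Lambda\le C/4+\lambda<0,\qquad Y\le\alpha+(C/4+\lambda)\Lambda.$$
So sufficiently negative $C$ has type $-$. By connectedness of $\mathbb R$, some $C$ is trapped.

Suppose $C_1>C_2$ are both trapped. For $\varepsilon>0$, the solution with parameters $(\lambda+\varepsilon,C_1)$ dominates solution 2 componentwise near $-\infty$. It continues to do so while both exist. Letting $\varepsilon\to0$ shows that solution 1 dominates solution 2. By (14), $Y_1>Y_2$ throughout, which contradicts Lemma 7.

The remaining claims follow from uniqueness and the openness of the two types. ∎

**Lemma 9.** Let $\lambda_2>\lambda_1>0$. On their common interval, the trapped solutions satisfy $y_2>y_1$ if $\alpha>0$, and $z_2>z_1$, $Z_2>Z_1$ if $\beta>0$.

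*Proof.* Write $\Delta$ for solution 2 minus solution 1. The inequalities hold near $-\infty$. If $\beta>0$, then $\Delta z$ and $\Delta Z$ stay positive as long as $\Delta y\ge0$. This settles the case $\alpha=0$. For $\alpha>0$ it remains to exclude a first zero $\tau_1$ of $\Delta y$.

If $\beta=0$, then $\Delta y'(\tau_1)\le0$ gives $\Delta Y(\tau_1)\le0$. The inequality is strict by ODE uniqueness. Cooperativity and (14) then contradict Lemma 7.

Let $\beta>0$. We first prove that, at any time,
$$\Delta y=0,\ \Delta z>0,\ \Delta Z>0\quad\Longrightarrow\quad\rho_2Y_2<\rho_1Y_1 .\tag{15}$$
By (13),
$$Y=\frac{\alpha\beta-Zw}{h-Z}=w-\frac{wh-\alpha\beta}{h-Z},\qquad wh>\alpha\beta .$$
Put $Y_*=(\alpha\beta-Z_1w)/(h_2-Z_1)$. The second expression for $Y$ shows that $Y_2<Y_*$. With $d=Z_1-\beta\in(0,z_1)$, the first gives
$$\frac{Y_*}{Y_1}=\frac{z_1-d}{z_2-d}<\frac{z_1}{z_2}\le\frac{\rho_1}{\rho_2}.$$
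This proves (15).

At $\tau_1$, (15) gives $\Delta y'<0$ and $\Delta Y<0$. By (14), $\Delta Y$ stays negative while $\Delta y\le0$. By Lemma 7, $\Delta y$ must have a next zero $\tau_2$. There $\Delta y'\ge0$ and $\Delta Y<0$, which forces $\Delta z(\tau_2)>0$. By (15), $\Delta Z(\tau_2)\le0$.

Let $\tau_3\in(\tau_1,\tau_2]$ be the first zero of $\Delta Z$. There $2x\,\Delta z=\Delta Z'\le0$. So all four differences are $\le0$ at $\tau_3$. Cooperativity gives $\Delta z(\tau_2)\le0$, a contradiction. ∎

### 5.3 Global trapped solutions

For a trapped solution put $S=\alpha y+\beta z\le4\rho$. Then
$$(\log S)'\ge\tfrac14(\alpha Y+\beta Z)\ge4-(\alpha-Y),\qquad\alpha-Y=y-\frac{Y'}{2x}\le\rho-\frac{Y'}2 .$$
Since $S/E^2\to4\lambda$ at $-\infty$, integration gives
$$\lambda E^2\le\rho\,\exp\Big(2+\int_{-\infty}^\tau\rho\Big).\tag{16}$$

**The case $\beta>0$.** Here $|\rho-h|\le4$ and $\int\rho\le z/\beta$. So (16) at $x=2$ and Lemma 4(a) bound $\lambda$ for global solutions. For $\lambda_2>\lambda_1$, Lemma 9 gives
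$$\big(\Lambda(h_2Z_1-h_1Z_2)\big)'=\Lambda(\rho_2-\rho_1)Z_1Z_2>0,\qquad\Big(\frac{Z_2}{Z_1}\Big)'=\frac{2x(h_2Z_1-h_1Z_2)}{Z_1^2}>0 .$$
Thus $Z_2/Z_1$ increases strictly from $1$. By Lemma 4(c), at most one global solution is unbounded. Among the bounded ones, $h_\infty=\lim Z$ increases strictly with $\lambda$.

By Lemma 5, the global trapped solutions correspond bijectively to $z_\infty\in(0,\infty]$. For finite $z_\infty$, (13) gives $w_\infty h_\infty=\alpha\beta$, that is, $y_\infty=\alpha z_\infty/(\beta+z_\infty)$.

**The case $\beta=0$.** Trapped solutions have $0<y<4$, so they are global. Since $Y$ is bounded,
$$Y=\Lambda\int_x^\infty2xw\Lambda^{-2}\,dx\ \ge\ w_\infty .$$
Also $(\log w)'\ge-4$, so $w_\infty>0$. Hence $\int\rho\,d\tau=\int dy/Y\le4/w_\infty$, and (16) shows that $w_\infty\to0$ as $\lambda\to\infty$. The limit $y_\infty$ is continuous in $\lambda\geq0$, because $|y'|\le16$.

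For $\lambda_2>\lambda_1$, put $u=\log(y_2/y_1)>0$. Then
$$u'=-\Lambda\int_x^\infty2x(y_2-y_1)\Lambda^{-2}\,dx .$$
So $u$ decreases. Since $y_2-y_1\le4u$, we get $u'\ge-4u$, and $u$ has a positive limit at $\tau=0$. Therefore $\lambda\mapsto y_\infty$ is an increasing bijection $(0,\infty)\to(0,4)$. The other irreducible global solutions are those of type $-$. They form the two-parameter family $\{\lambda>0,\ C<C(\lambda)\}$.

In both cases the global trapped solutions have $\rho,|Q|=O(x)$, so $|F|=O(r^{-2})$ by (5).

## 6. Completion of the proofs of Theorems A and B

Let $A$ be irreducible and $L$-HYM. Then (3) holds for every $n\perp L$. Since $\psi\neq0$, the first equation shows that $RQ$ is independent of $n\perp L$. Hence $Q\parallel L$, and $P=Q$.

On $\tilde E_\wedge$ this forces $\gamma=0$. So $A$ is one of the solutions of §4.1, with direction $\pm L$ unless $A=A_\wedge$. Those solutions realize each point of $\overline{\mathbb R^3}\setminus[-\infty,0]e$ exactly once as $M_\infty$.

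On $\tilde E_3$, the boundary condition $Q\to-4e$ forces $L=\pm e$. So $A$ is a global trapped solution for $\alpha=0$. Conversely, these solutions have $M,P\parallel e$. They therefore solve (3) for all $n\perp e$, and are $I$-HYM. By §5.3 they realize each point of $[-\infty,0)e$ exactly once.

The only reducible HYM connection on these two bundles is $A_{\rm red}$, which has $M=0$. This proves Theorem A.

Finally, an irreducible $\Psi_n$-instanton on $\tilde E_3$ has $M/\rho\to-Re$ at the zero section. If $\alpha>0$, this differs from the value $-e$ taken by the HYM solutions. So it is not HYM. Together with §§3–5, this proves Theorem B. ∎

The connections of §4.1 with $0<h_\infty<\infty$ have bounded $(Q,\psi)$. Hence $|A-A_\wedge|=O(x^{-1})=O(r^{-2})$. This proves the sharpness statement in Theorem C.

## 7. Proof of Theorem C

The notation of this section is independent of §§2–6. Here $\Delta=\operatorname{tr}\operatorname{Hess}$, and $\sum_L$ runs over $L\in\{1,I,J,K\}$.

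The Chern–Weil comparison in §7.3 goes back to [L, V], and to [P, MW] in the AC case. The new ingredient is a Hardy inequality valid for every $\mathrm{Sp}(2)$-instanton. It is a quaternionic variant of the weighted estimates of Donnelly–Fefferman [DF].

### 7.1 A radius function

**Lemma 10.** There are $\delta\in(0,1)$ and a smooth function $\varrho\ge1$, comparable to $r$ at infinity, with
$$\sum_L\operatorname{Hess}(\varrho^2/2)(Lv,Lv)=4|v|^2,\qquad|d\varrho|^2\le1+\tfrac\delta{10}\varrho^{-\delta}.$$

*Proof.* On an AC 8-manifold, $\Delta:C^{k+2,a}_{b+2}\to C^{k,a}_b$ is surjective for all weights $b>-8$ outside a discrete set [CH, §2]. So for a suitable small $\delta>0$ there is a smooth $u=r^2/2+O(r^{2-2\delta})$, with the corresponding derivative bounds, such that $\Delta u=8$.

Consider $\gamma=dd^c_Iu-2\omega_I$ (compare Haydys [H]), normalized so that $\gamma\to0$ at infinity. It is annihilated by the Hodge Laplacian, and hence so is its $(2,0)$-part with respect to $J$. On $(2,0)$-forms of a Ricci-flat Kähler manifold, the Hodge Laplacian equals $\nabla^*\nabla$. By the maximum principle this part vanishes.

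So $\gamma$ is $J$-invariant, and $\gamma(v,Iv)+\gamma(Jv,IJv)=0$. This is the stated Hessian identity for $u$.

Put $\varrho^2=2u+c$. Since $|du|^2-2u=O(r^{2-2\delta})$, we have $|d\varrho|^2\le1+C\varrho^{-2\delta}$, with $C$ independent of large $c$. Taking $c$ large gives the second property. ∎

From now on take $r=\varrho+\varrho^{1-\delta}$. This does not affect the hypothesis $o(r^{-2})$. Put
$$W=\frac{4-3|d\varrho|^2}{\varrho^2}.$$
Then $\varrho^2W\ge1-\frac3{10}\delta\varrho^{-\delta}$, while $\varrho^2|d\log r|^2\le(1-\frac12\delta\varrho^{-\delta})|d\varrho|^2\le1-\frac4{10}\delta\varrho^{-\delta}$. Hence
$$W\ge|d\log r|^2,\qquad W\asymp r^{-2}.\tag{17}$$
Write $\|\cdot\|_R$ for the $L^2$ norm on $\{R\le r\le2R\}$. For large $R$ this set has volume $\asymp R^8$.

### 7.2 Linear estimates

Let $\mathcal V$ be a Euclidean vector bundle with a metric connection whose curvature $F$ lies in $\mathfrak{sp}(2)\otimes\mathfrak{so}(\mathcal V)$. Let $d$ be its exterior covariant derivative, and let $\pi_7^n$ be the projection defined by $\Psi_n$. For $b\in\Omega^1(\mathcal V)$ put
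$$D_nb=(d^*b,\ 2\pi_7^n\,db).$$
Its symbol satisfies $|\sigma(\xi)b|=|\xi||b|$.

**Lemma 11 (Hardy inequality).** For compactly supported $b$, the quantity $q(b)=\|D_nb\|_{L^2}^2$ is independent of $n$, and
$$q(b)\ge\int W|b|^2 .$$

*Proof.* Integrate $\langle db\wedge db\rangle\wedge\Psi_n=(4|\pi_7^ndb|^2-|db|^2)\,\mathrm{vol}$ by parts, using $F\wedge\Psi_n=-*F$. Combined with the Weitzenböck formula and $\mathrm{Ric}=0$, this gives
$$q(b)=\int|\nabla b|^2+2\sum_{i,j}\langle F_{ij}b_i,b_j\rangle .$$
So $q$ is independent of $n$. Since $F$ is $J$-invariant, $q(Jb)=q(b)$.

Let $\gamma^-$ denote the $I$-anti-invariant part of a 2-form $\gamma$. Averaging over $n=J,K$, and using $\Psi_J+\Psi_K=\omega_I^2$, we get
$$q(b)=\int2|(db)^-|^2+|d^*b|^2+|d^*(Ib)|^2 .$$
For a function $\phi$, put $\xi=d\phi$ and expand the inequality
$$0\le\int2|(db+\xi\wedge b)^-|^2+|d^*b+\langle\xi,b\rangle|^2+|d^*(Ib)+\langle\xi,Ib\rangle|^2 .$$
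The terms quadratic in $\xi$ add up to $|\xi|^2|b|^2$. The cross terms add up to
$$\nabla_\xi|b|^2-2\langle\nabla_{I\xi}b,Ib\rangle-2\sum_{i,j}\xi_j\nabla_i\big(\langle b_i,b_j\rangle+\langle(Ib)_i,(Ib)_j\rangle\big).$$
The term $\langle\nabla_{I\xi}b,Ib\rangle$ changes sign when $b$ is replaced by $Jb$. Average the inequalities for $b$ and $Jb$, and integrate by parts:
$$q(b)\ge\int(\Delta\phi-|d\phi|^2)|b|^2-\sum_L\operatorname{Hess}\phi\,(Lb,Lb).$$
Take $\phi=\log\varrho$. By Lemma 10, $\Delta\phi=(8-2|d\varrho|^2)/\varrho^2$, and the last sum is at most $4|b|^2/\varrho^2$. ∎

**Lemma 12.** Let $b$ be smooth, with $\|b\|_R=o(R^2)$ and $\|D_nb\|_R=o(1)$. Then $\|b\|_R=o(R)$. If $D_nb=0$, then $b=0$.

*Proof.* Let $m_R=\min(r/R,R/r)$ and $R\le T\le T'$. Put $\varphi=m_R^{1/2}$ for $r\le T$ and $\varphi=\sqrt{RT}/r$ for $r\ge T$. Let $\chi$ be a cutoff equal to $1$ for $r\le T'$ and to $0$ for $r\ge2T'$, with $|d\chi|\le C/T'$. Lemma 11 gives
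$$\int W\chi^2\varphi^2|b|^2\le\int\big(\chi\varphi|D_nb|+|d(\chi\varphi)||b|\big)^2 .$$
We estimate the right side on three regions.

- The region $r\ge T'$ contributes at most $CRT\,(T'^{-2}\|D_nb\|_{T'}^2+T'^{-4}\|b\|^2_{T'})$. This tends to $0$ as $T'\to\infty$.
- On $T\le r\le T'$, (17) gives $|d\varphi|^2\le W\varphi^2$. So the term $|d\varphi|^2|b|^2$ is absorbed by the left side. What remains is at most
$$CRT\int_{r\ge T}\big(r^{-2}|D_nb|^2+r^{-3}|D_nb||b|\big)=RT\cdot o(T^{-1}),$$
which tends to $0$ as $T\to\infty$.
- On $r\le T$ we have $|d\varphi|^2\le\frac14W\varphi^2$. So the integrand is at most $2m_R|D_nb|^2+\frac12Wm_R|b|^2$.

Let $T'\to\infty$ and then $T\to\infty$. We obtain
$$\int Wm_R|b|^2\le4\int m_R|D_nb|^2\le C\sum_{j\in\mathbb Z}2^{-|j|}\|D_nb\|^2_{2^jR}.$$
The right side tends to $0$ as $R\to\infty$, and it vanishes if $D_nb=0$. ∎

**Lemma 13.** Let $a\in\Omega^1(\mathcal V)$ be smooth with $|a|=o(r^{-2})$. Then there is a smooth section $f$ with
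$$d^*(a-df)=0,\qquad\|f\|_R=o(R^3),\qquad\|df\|_R=o(R^2).$$

*Proof.* Put $\varrho_R=(\varrho^2+R^2)^{1/2}$. By Lemma 10,
$$\Delta\varrho_R^{-5}=-5\varrho_R^{-7}(8-7|d\varrho_R|^2)\le-\varrho_R^{-7}.$$
Solve $d^*df=d^*a$ with zero boundary values on each domain of a smooth compact exhaustion. Test the equation against $\varrho_R^{-5}f$ and apply Cauchy–Schwarz. For every $R$ this gives
$$\int\varrho_R^{-5}|df|^2+\varrho_R^{-7}|f|^2\le C\int_X\varrho_R^{-5}|a|^2=o(R^{-1}),$$
with $C$ independent of $R$ and of the domain. A weak subsequential limit is the required solution. It is smooth by elliptic regularity. ∎

### 7.3 The connection $A$ is an $\mathrm{Sp}(2)$-instanton

Embed the structure group in a unitary group, and let $\mathcal E$ be the associated Hermitian bundle. Put $a=A-A_0$, $d=d_{A_0}$ and $F_0=F_{A_0}$. Apply Lemma 13 on the adjoint bundle, and write $a=b+df$.

Since $F_0$ lies in $\mathfrak{sp}(2)$, we have $\pi_7^m\,db=\pi_7^m\,da$ for every unit vector $m$. The instanton equation therefore gives
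$$D_nb=(0,-2\pi_7^n(a\wedge a)),\qquad\text{so}\qquad\|D_nb\|_R=o(1).$$
By Lemma 12, $\|b\|_R=o(R)$.

Now apply the equality $\|D_m\cdot\|=\|D_n\cdot\|$ of Lemma 11 to $b$ times a cutoff equal to $1$ on $\{R\le r\le 2R\}$ and supported in $\{R/2\le r\le4R\}$. This gives $\|\pi_7^m\,da\|_R=o(1)$ for every $m$.

Fix $m$ and put $\Theta=\Psi_m-\Psi_n$. For every 2-form $\gamma$ we have $\gamma\wedge\Theta=4*(\pi_7^m-\pi_7^n)\gamma$. Hence
$$F_0\wedge\Theta=0,\qquad\|da\wedge\Theta\|_R=o(1).\tag{18}$$

Let $\chi\geq0$ equal $1$ for $r\le R$ and $0$ for $r\ge2R$, with $|d\chi|\le C/R$. Put $G=da+\frac23a\wedge a$, so that $\|G\wedge\Theta\|_R=o(1)$. The Chern–Simons formula reads
$$\operatorname{tr}(F_A^2-F_0^2)=d\operatorname{tr}(2a\wedge F_0+a\wedge G).$$
Together with (18) and $\pi_7^nF_A=0$, it gives
$$4\int\chi\,|\pi_7^mF_A|^2=\int d\chi\wedge\operatorname{tr}(b\wedge G)\wedge\Theta+\int d\chi\wedge\operatorname{tr}(df\wedge G)\wedge\Theta .$$

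The first integral on the right is bounded by $CR^{-1}\|b\|_R\|G\wedge\Theta\|_R=o(1)$.

By Stokes' theorem, the second equals $-\int d\chi\wedge\operatorname{tr}(f\,dG)\wedge\Theta$. Here
$$dG=F_0\wedge a-a\wedge F_0+\tfrac23(da\wedge a-a\wedge da),$$
so (18) gives $|dG\wedge\Theta|\le C|a||da\wedge\Theta|$. The second integral is therefore bounded by $CR^{-3}\|f\|_R\|da\wedge\Theta\|_R=o(1)$.

Letting $R\to\infty$ gives $\pi_7^mF_A=0$ for all $m$. So $A$ is an $\mathrm{Sp}(2)$-instanton.

### 7.4 The gauge transformation

Give $\operatorname{End}\mathcal E$ the connection $\nabla s=\nabla_A\circ s-s\circ\nabla_{A_0}$. By §7.3 its curvature lies in $\mathfrak{sp}(2)$. It satisfies $\nabla(\mathrm{id})=a$.

Apply Lemma 13 to this connection to obtain a new section $f$, and put $s=\mathrm{id}-f$. Then $b=\nabla s$ satisfies $D_nb=0$ and $\|b\|_R=o(R^2)$. By Lemma 12, $\nabla s=0$.

Parallel transport for $\nabla$ is isometric. It preserves the bundle of groups $\mathcal G\subset\operatorname{End}\mathcal E$ whose sections are the gauge transformations. So the distance from $s$ to $\mathcal G$ is constant on $X$. This distance is at most $|f|$, whose mean square on $\{R\le r\le2R\}$ tends to $0$. Hence $s$ is a gauge transformation, and $\nabla s=0$ says that it carries $A_0$ to $A$. ∎

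## References

[AMW] I. Alonso, J. Madnick, E. A. Windes, *Gauge theory on $T^*\mathbb{CP}^2$: explicit Sp(2)-instantons, HYM connections, and Spin(7)-instantons*, arXiv:2508.17119, version of September 2026.

[CH] R. J. Conlon, H.-J. Hein, *Asymptotically conical Calabi–Yau manifolds, I*, Duke Math. J. 162 (2013).

[CS] H. Chi, E. Solé-Farré, *Gauge theory on cohomogeneity one Spin(7)-manifolds from Aloff–Wallach spaces*, arXiv:2610.27686.

[DF] H. Donnelly, C. Fefferman, *$L^2$-cohomology and index theorem for the Bergman metric*, Ann. of Math. 118 (1983).

[F] U. Fowdar, *Examples of deformed Spin(7)-instantons/Donaldson–Thomas connections*, arXiv:2311.11794.

[H] A. Haydys, *HyperKähler and quaternionic Kähler manifolds with $S^1$-symmetries*, J. Geom. Phys. 58 (2008).

[L] C. Lewis, *Spin(7) instantons*, D.Phil. thesis, University of Oxford, 1998.

[MW] J. Madnick, E. A. Windes, *On Sp(n)-instantons and the Fourier–Mukai transform of complex Lagrangians*, arXiv:2407.06412.

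[P] V. E. Papoulias, *Spin(7) instantons on asymptotically conical Calabi–Yau fourfolds*, D.Phil. thesis, University of Oxford.

[S] J. Stein, *$\mathrm{SU}(2)^2$-invariant gauge theory on asymptotically conical Calabi–Yau 3-folds*, J. Geom. Anal. 33 (2023).

[U] K. Uhlenbeck, *Connections with $L^p$ bounds on curvature*, Comm. Math. Phys. 83 (1982).

[V] M. Verbitsky, *Hyperholomorphic bundles over a hyperkähler manifold*, J. Algebraic Geom. 5 (1996).
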